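# The multiparameter interleaving distance has no constant-factor approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the interleaving distance between two-parameter persistence modules is NP-hard to approximate within a factor $n^{1/15}$, where $n$ is the number of generators and relations. The best previous hardness factor was $3-\varepsilon$. We also give a polynomial-time $O(n)$-approximation. Finally, we disprove Bjerkevik's conjecture that the bottleneck distance of upset-decomposable modules is at most a constant times their interleaving distance.

## 1. Introduction

Fix a field $k$. A *$d$-parameter module* is a functor $M$ from the poset $\mathbb R^d$ to finite-dimensional $k$-vector spaces. Put $M(\varepsilon)_p=M_{p+\varepsilon\mathbf 1}$. A morphism $M\to N(\varepsilon)$ is a *map of degree $\varepsilon$* from $M$ to $N$.

An *$\varepsilon$-interleaving* is a pair of maps of degree $\varepsilon$, one in each direction, whose composites are the structure maps of degree $2\varepsilon$. The *interleaving distance* $d_I$ is the infimum of such $\varepsilon$. The *bottleneck distance* $d_B$ is the infimum of those $\varepsilon$ for which the indecomposable summands can be matched in $\varepsilon$-interleaved pairs, with unmatched summands $\varepsilon$-interleaved with $0$.

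In algorithmic statements, $M$ and $N$ are given by finite presentations with rational grades. We write $n$ for their total number of generators and relations, and
$$r=\max_p\dim(M_p\oplus N_p)\le n .$$

### Previous results

For $d=1$ we have $d_I=d_B$, and both are computable in polynomial time. For $d=2$ and finite $k$, Bjerkevik, Botnan and Kerber [BBK] proved that approximating $d_I$ within any factor below $3$ is NP-hard. To my knowledge this is still the best bound (see, for example, [CDT]), and the existence of a constant-factor approximation has remained open.

The natural candidate for an approximation is $d_B$. Bjerkevik [B1] proved $d_B\le(d-1)\,d_I$ for free modules when $d\ge2$, and $d_B\le(2d-1)\,d_I$ for rectangle-decomposable modules.

He conjectured that $d_B\le C\,d_I$, with an absolute constant $C$, for *upset-decomposable* modules [B2]. These are direct sums of indicator modules of upward-closed sets. The survey [BBS] calls the matrix form of this conjecture, [B2, Conjecture 6.10], "the combinatorial essence of one of the main open questions in persistence". The largest ratio $d_B/d_I$ that I know of in any of these three classes is $3$.

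### New results

**Theorem A.** For every field $k$, it is NP-hard to distinguish pairs of two-parameter modules with $d_I(M,N)\le3$ from pairs with $d_I(M,N)>3n^{1/15}$. The reduction is deterministic, and the presentations are defined over the prime field of $k$.

**Theorem B.** Fix a finite field $k$ and $d\ge1$. A deterministic polynomial-time algorithm computes $\varepsilon^*\in[0,\infty]$ with
$$\varepsilon^*\le d_I(M,N)\le(2r+1)\,\varepsilon^* .$$

Thus, for two parameters over a finite field, the best polynomial-time approximation factor is $n^{\Theta(1)}$ unless $\mathrm P=\mathrm{NP}$.

**Theorem C.** Let $k$ be any field, let $L\ge3$ be an integer, and put $d=2\lceil5L\ln L\rceil$. There are free $d$-parameter modules $M,N$ of equal rank $\exp(O(L\log^2L))$ with
$$d_I(M,N)\le3,\qquad d_B(M,N)\ge (L-1)/2 .$$
The same inequalities hold for a pair of finitely presented upset-decomposable two-parameter modules with the same number of summands.

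So Bjerkevik's conjecture is false. Moreover, the optimal stability constants for free and for rectangle-decomposable modules are $\Omega(d/\log d)$. His upper bounds are therefore sharp up to a factor $O(\log d)$.

The exponent $1/15$ is not optimized, and Theorem A is not claimed for interval-decomposable inputs.

### Method

Hiraoka, Ike and Yoshiwaki [HIY] transport interleavings along a tilting functor $\operatorname{RHom}(T,-)$ and compute the distance on the side where the objects are simple. They do this between quivers of type $A$, to prove stability. Our reduction is loosely analogous: it transports a distance that is easy to describe but hard to compute.

On $\mathbb P^2$, an isomorphism $\mathcal O\to\mathcal O(b)$ away from the three coordinate lines is a scalar multiple of a monomial $z_1^{a_1}z_2^{a_2}z_3^{a_3}$ with $a_1+a_2+a_3=b$. Its largest order of zero or pole is $\|a\|_\infty$. Interleavings of line bundles therefore correspond to short integer solutions of an equation.

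Let $T=\mathcal O\oplus\mathcal O(-1)$, a summand of Beilinson's tilting bundle [Be]. The functor $\operatorname{Hom}(T,-)$ turns line bundles into representations of the three-arrow Kronecker quiver. We glue these along shared variables and transport the result to $\mathbb R^2$. Every property we need is checked directly, so the proofs use no derived categories.

## 2. Transport to two parameters

Fix positive integers $J$ and $P$. A *filtered space* is a finite-dimensional space $W$ with $J$ increasing families of subspaces $F_j(t)$, $t\in\mathbb R$. We require that $F_j(t)$ depends only on $\lfloor t\rfloor$, vanishes for $t<0$ and is constant for $t\ge P$, and that $\sum_jF_j(P)=W$.

A linear map $\varphi:W\to W'$ is an *$\varepsilon$-map* if $\varphi F_j(t)\subseteq F'_j(t+\varepsilon)$ for all $j,t$. It is an *$\varepsilon$-isomorphism* if it is invertible and both $\varphi$ and $\varphi^{-1}$ are $\varepsilon$-maps.

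Put $D=2P+1$. Define a two-parameter module, with inclusions as structure maps, by
$$\mathcal R(W)_{(x,y)}=\sum_{j=1}^JF_j\big(\min(x-jD,\ y+jD)\big)\subseteq W .$$
The placement of data along an antidiagonal follows [BBK].

**Lemma 1.**

(a) For $0\le\varepsilon\le P$, the modules $\mathcal R(W)$ and $\mathcal R(W')$ are $\varepsilon$-interleaved if and only if there is an $\varepsilon$-isomorphism $W\to W'$.

(b) Let $g=\sum_j\dim F_j(P)$. Then $\mathcal R(W)$ has a presentation with $g$ generators and at most $g$ relations. Over a prime field, it is computable in time polynomial in $J$, $P$ and the size of the description of $W$.

*Proof.* (a) An $\varepsilon$-isomorphism and its inverse restrict to an interleaving.

Conversely, the two modules equal $W$ and $W'$ at all sufficiently large points, and their structure maps are inclusions. So an interleaving is the restriction of a linear isomorphism $\varphi:W\to W'$ and its inverse.

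At the point $(jD+t,-jD+t)$, the $i$-th summand of $\mathcal R(W)$ is $F_i(t-|i-j|D)$. For $t\le2P$, the value of $\mathcal R(W)$ there is thus exactly $F_j(t)$. Hence $\varphi F_j(t)\subseteq F'_j(t+\varepsilon)$ for $t\le P$, and by constancy for all $t$. The same argument applies to $\varphi^{-1}$.

(b) Choose a basis of each $F_j(P)$ adapted to the filtration. Give a basis vector that first appears at time $t$ the grade $(jD+t,-jD+t)$. These $g$ vectors generate $\mathcal R(W)$.

Since $\mathcal R(W)$ embeds in a free module, the module $K$ of relations is a second syzygy. It is free by Hilbert's syzygy theorem in two variables, and its rank is at most $g$.

To compute a basis, run through the integer points $z$ in the bounding box of the generators. At each one, find $K_z$ by Gaussian elimination and choose a basis of a complement of $K_{z-(1,0)}+K_{z-(0,1)}$. ∎

## 3. Interleavings as short integer solutions

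A *ternary system* is a finite list of equations $E$ of the form
$$x_{v(E,1)}+x_{v(E,2)}+x_{v(E,3)}=b_E,\qquad b_E\in\{0,1\}.$$
A variable may be repeated within an equation. We assume that every variable occurs somewhere.

**Proposition 2.** Given a ternary system with $q$ equations and an integer $c\ge1$, one can construct, in time polynomial in $q$ and $c$, two-parameter modules $M,N$ with $n=O(qc^2)$ and the following property. For $0\le\varepsilon\le c$, they are $\varepsilon$-interleaved if and only if the system has an integer solution with $\|x\|_\infty\le\varepsilon$.

*Proof.* **Construction.** Put $P=4c+3$ and
$$\Lambda=k[z_1,z_2,z_3]/(z_1^P-1,\ z_2^P-1,\ z_3^P-1),\qquad \Gamma=k[w]/(w^P-1).$$
We represent exponents by integers in $[-2c-1,\,2c+1]$. Let $\Lambda_\beta$ be the span of the monomials $z^a$ with $a_1+a_2+a_3\equiv\beta\pmod P$. Let $\pi_i:\Lambda\to\Gamma$ be the algebra homomorphism sending $z_i$ to $w$ and the other two variables to $1$.

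Define a quiver representation $V^b$. It has two vertices $E,E^+$ for each equation and one vertex $v$ for each variable, with spaces
$$V^b_E=\Lambda_{b_E},\qquad V^b_{E^+}=\Lambda_{b_E+1},\qquad V^b_v=\Gamma .$$
For $i=1,2,3$ there are two arrows:

- $E\to E^+$, acting by multiplication by $z_i$;
- $E\to v(E,i)$, acting by $\pi_i$.

The part on $E,E^+$ is $\operatorname{Hom}(T,\mathcal O_Z(b_E))$ for the finite subscheme $Z=\{z_1^P=z_2^P=z_3^P\}$ of $\mathbb P^2$. Let $V^0$ be the same representation with every $b_E$ replaced by $0$.

For $V=V^0$ or $V^b$, give the total space $\bigoplus_uV_u$ one filtration for each vertex and each arrow. For $t\ge0$ set

- $F_E(t)=\operatorname{span}\{z^a\in V_E:\|a\|_\infty\le t\}$;
- $F_u(t)=V_u$ for every other vertex $u$;
- $F_\gamma(t)=\{\xi+\gamma\xi:\xi\in V_u\}$ for every arrow $\gamma:u\to u'$.

A linear map that respects the vertex spaces and the graphs of the arrows is exactly a morphism of representations. So an $\varepsilon$-map is a morphism of representations that raises each filtration $F_E$ by at most $\varepsilon$.

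Let $M=\mathcal R(V^0)$ and $N=\mathcal R(V^b)$. There are $O(q)$ filtrations, each of dimension at most $P^2$. Lemma 1(b) gives the size and running time. By Lemma 1(a), it remains to compare solutions with $\varepsilon$-isomorphisms $V^0\to V^b$.

**From a solution to an isomorphism.** Let $x$ be a solution with $\|x\|_\infty\le\varepsilon$. At $E$ and $E^+$, multiply by $z^a$, where $a_i=x_{v(E,i)}$. At $v$, multiply by $w^{x_v}$. These maps commute with all arrows. They and their inverses raise the norm of an exponent by at most $\varepsilon$.

**From an isomorphism to a solution.** Let $\varphi$ be an $\varepsilon$-isomorphism, and fix $E$. For $\xi\in\Lambda_0$,
$$z_j\,\varphi_E(z_iz_j^{-1}\xi)=\varphi_{E^+}(z_i\xi)=z_i\,\varphi_E(\xi).$$
The elements $z_iz_j^{-1}$ generate the algebra $\Lambda_0$. Hence $\varphi_E$ is multiplication by $f=\varphi_E(1)$.

Put $h=\varphi_E^{-1}(z_1^{b_E})$, so that $fh=z_1^{b_E}$ in $\Lambda$. The exponents of $f$ have norm at most $\varepsilon\le c$, and those of $h$ have norm at most $c+1$. So no reduction modulo $P$ occurs in this product, and $fh=z_1^{b_E}$ holds in the Laurent polynomial ring $k[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$.

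The units of that ring are the nonzero scalar multiples of monomials. Therefore
$$f=\lambda_Ez^{a^E},\qquad\lambda_E\ne0,\qquad\|a^E\|_\infty\le\varepsilon .$$
The integer $a^E_1+a^E_2+a^E_3-b_E$ is divisible by $P$ and has absolute value at most $3c+1<P$. So it is zero.

Finally, if $v=v(E,i)$, then
$$\varphi_v(1)=\pi_i(f)=\lambda_Ew^{a_i^E}.$$
Thus $a_i^E$ depends only on $v$. Call it $x_v$. Then $x$ is a solution with $\|x\|_\infty\le\varepsilon$. ∎

## 4. Proof of Theorem A

We need a polynomial gap for short solutions of ternary systems, which is a form of the closest vector problem in the maximum norm. The Reed–Solomon moment method used below is due to OpenAI [O]; see Hair and Sahai [HS] for polynomial gaps in $\ell_p$, $p>2$. I claim no novelty for this method, and include a full proof of the version needed here.

**Proposition 3.** Let $m,c\ge2$ be integers. From a 3-CNF formula with at most $m$ variables and $m$ clauses, one can construct, in time polynomial in $m$ and $c$, a ternary system with at most $m^{O(1)}c^{12}(\log 2c)^{O(1)}$ equations such that:

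- if the formula is satisfiable, there is an integer solution of norm at most $3$;
- if there is an integer solution of norm at most $c$, the formula is satisfiable.

Put $s=c^2$ and $\tau=ms^2$. Let $p$ be the least prime greater than $(m+2)\tau+m$. Let $\mathbb F=\mathbb F_p$, a field unrelated to $k$. Put $\Omega=\mathbb F\setminus\{1,\dots,m\}$, so that $|\Omega|>(m+2)\tau$.

A *table* is a function $u:\Omega\times\mathbb F\to\mathbb F$. It is *sparse* if each row $u(\omega,\cdot)$ has at most $s$ nonzero entries. It is *admissible* if, for each $0\le j\le\tau$, there is $\mu_j\in\mathbb F[X]$ of degree at most $mj$ with
$$\mu_j(\omega)=\sum_{w\in\mathbb F}u(\omega,w)\,w^j\qquad(\omega\in\Omega).$$
Here $0^0=1$.

**Lemma 4.** For a sparse admissible table, there are $h\le s$ and elements $\alpha_1,\dots,\alpha_h,\lambda_1,\dots,\lambda_h$ of $\overline{\mathbb F(X)}$ with
$$\mu_j=\sum_{a=1}^h\lambda_a\alpha_a^j\qquad(0\le j\le\tau).$$
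The $\lambda_a$ are nonzero. The $\alpha_a$ are distinct and integral over $\mathbb F[X]$.

*Proof.* Let $h$ be the largest support size of a row. The case $h=0$ is trivial, so assume $h\ge1$. Put
$$\Delta=\det(\mu_{i+j})_{0\le i,j<h},\qquad\deg\Delta\le mh(h-1)\le\tau .$$
By the Vandermonde factorization, $\Delta(\omega)\ne0$ exactly when row $\omega$ has support size $h$. Call such $\omega$ *good*. Then $\Delta\ne0$, and more than $(m+1)\tau$ points are good.

Let $G(Y)=\sum_{l=0}^hG_lY^l$ be the determinant with rows $(\mu_i,\dots,\mu_{i+h})$ for $0\le i<h$ and last row $(1,Y,\dots,Y^h)$. Then $G_h=\Delta$ and $\deg G_l\le m(h^2-l)$.

At a good point, the first $h$ rows have the same span as the vectors $(1,w,\dots,w^h)$ with $w$ in the support. So $G$ specializes to a polynomial whose roots are the $h$ support points. In particular, $G$ has nonzero discriminant and distinct roots $\alpha_1,\dots,\alpha_h$.

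For $0\le j\le\tau-h$, the polynomial $\sum_lG_l\mu_{j+l}$ vanishes at every good point. Its degree is at most $m(h^2+j)\le(m+1)\tau$, so it is zero. Solving this linear recurrence gives the stated formula for $\mu_j$. Since
$$\Delta=\prod_a\lambda_a\prod_{a<b}(\alpha_a-\alpha_b)^2,$$
all $\lambda_a$ are nonzero.

It remains to prove integrality. On $B=\mathbb F(X)[Y]/(G)$, define an $\mathbb F(X)$-linear form by $\theta(Y^j)=\mu_j$ for $j<h$. By the recurrence, this formula holds for all $j\le\tau$.

For $h-1\le j\le\tau/2$, let $B_j\subseteq B$ be the $\mathbb F[X]$-span of $1,Y,\dots,Y^j$. It is free of rank $h$. The Gram determinant of the form $(\xi,\eta)\mapsto\theta(\xi\eta)$ on a basis of $B_j$ is a nonzero polynomial, and for $j=h-1$ it is $\Delta$.

A strict inclusion $B_j\subsetneq B_{j+1}$ divides this determinant by the square of a nonconstant polynomial. So at most $mh(h-1)/2$ of the inclusions are strict. There are more inclusions than that, because $\tau/2\ge mh(h-1)/2+h$.

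Hence $B_j=B_{j+1}$ for some $j$, and so $YB_j\subseteq B_j$. Thus $Y\in B$ is integral over $\mathbb F[X]$, and so is each $\alpha_a$. ∎

*Proof of Proposition 3.* Write a literal as $(i,\beta)$, meaning that variable $i$ has value $\beta\in\{0,1\}$.

**A linear system.** Take integer unknowns $u(\omega,w)$ for a main table, and $u_\ell(\omega,w)$ for each occurrence $\ell$ of a literal. Let $H$ consist of $p$ columns of a Sylvester–Hadamard matrix of order $p'$, where $p\le p'<2p$. Impose the following conditions.

1. Every table is admissible modulo $p$, and the main table has $\mu_0=1$.
2. For every clause $C$ and all $\omega,w$,
$$u(\omega,w)=\sum_{\ell=(i,\beta)\in C}u_\ell\Big(\omega,\frac{w-\beta}{\omega-i}\Big).$$
3. For every row $\rho$ of every table, $y_\rho=H\rho$, where $y_\rho$ is a new vector of unknowns.

Condition 1 becomes a set of integer linear equations after adding auxiliary unknowns for the coefficients of the $\mu_j$ and for the multiples of $p$. The whole system has $O(mp^3)=m^{O(1)}c^{12}$ nonzero coefficients, each of absolute value at most $p$.

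**Completeness.** Interpolate a satisfying assignment by $Q\in\mathbb F[X]$ of degree less than $m$. Let $u(\omega,\cdot)$ be the indicator of $Q(\omega)$.

In each clause choose one true literal $\ell=(i,\beta)$. Let $u_\ell(\omega,\cdot)$ be the indicator of the value at $\omega$ of the polynomial $(Q-\beta)/(X-i)$. Set the other tables to zero.

All conditions hold. The table entries and the entries of the $y_\rho$ lie in $\{0,\pm1\}$, and the auxiliary unknowns have size $O(p^2)$.

**Soundness.** Suppose an integer solution has $\|y_\rho\|_\infty\le c$ for every $\rho$. Then
$$\|\rho\|_2^2=\|y_\rho\|_2^2/p'\le c^2=s,$$
so every table is sparse. Apply Lemma 4 to all tables modulo $p$, in one algebraic closure. The main table has $h\ge1$ because $\mu_0=1$.

For each clause $C$ and each $0\le j<4s\le\tau$, condition 2 gives
$$\mu_j=\sum_{\ell=(i,\beta)\in C}\ \sum_{e=0}^j\binom je\beta^{j-e}(X-i)^e\mu^\ell_e .$$
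Indeed, the two sides agree on $\Omega$ and have degree at most $(m+1)j<|\Omega|$. Hence
$$\sum_a\lambda_a\alpha_a^j=\sum_{\ell=(i,\beta)\in C}\ \sum_a\lambda_{\ell,a}\big(\beta+(X-i)\alpha_{\ell,a}\big)^j\qquad(0\le j<4s).$$
At most $4s$ distinct elements are raised to the power $j$ here. By Vandermonde's determinant, $\alpha_1$ must occur on the right.

So every clause contains a literal $(i,\beta)$ for which $(\alpha_1-\beta)/(X-i)$ is integral over $\mathbb F[X]$. This cannot hold for both $(i,0)$ and $(i,1)$, since the difference $1/(X-i)$ is not integral. These literals are therefore consistent, and they satisfy the formula.

**Conversion to ternary form.** Introduce constants $o=0$ and $\iota=1$ through the equations $o+o+o=0$ and $\iota+o+o=1$. Below, a *bit* is an integer unknown whose intended value is $0$ or $1$.

Keep the table entries and the entries of the $y_\rho$ as unknowns, and equate each to a difference of two bits. Replace each auxiliary unknown by a difference of two binary expansions with $O(\log p)$ bits.

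After moving negative terms across, each equation equates two sums of terms $a\xi$, where $a$ is a positive integer and $\xi$ is a bit or $\iota$. Regard $a\xi$ as a binary string, with digit $\xi$ where $a$ has digit $1$, and digit $o$ elsewhere.

Sum each side with ripple-carry adders of width $O(\log p)$, wide enough never to overflow on the intended values. Impose each full adder as the linear equation
$$\xi+\xi'+\kappa=\sigma+2\kappa',$$
with the first and last carries equal to $o$. Then equate the digits of the two totals.

For arbitrary integer values, these equations imply the original ones: multiply the equation at digit $i$ by $2^i$ and add. Conversely, the solution from the completeness step extends, with all bits in $\{0,1\}$.

Finally, use partial sums to split each of these short equations into $O(1)$ equations of the form $x+y=z$. Write each of those as $x+y+z'=0$ and $z+z'+o=0$. All intended values have absolute value at most $3$. The conversion uses $O(\log^2p)$ equations per nonzero coefficient. ∎

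*Proof of Theorem A.* Apply Proposition 3 and then Proposition 2, with the same $c$. The resulting modules have
$$n\le m^{O(1)}c^{14}(\log 2c)^{O(1)}.$$
Take $c=m^K$ for a sufficiently large absolute constant $K$. The reduction then runs in polynomial time, and $c>3n^{1/15}$.

If the formula is satisfiable, then $d_I(M,N)\le3$. Otherwise there is no $\varepsilon$-interleaving with $\varepsilon\le c$, so $d_I(M,N)\ge c$. ∎

## 5. Proof of Theorem B

We apply a variant of Bjerkevik's pruning [B2] to the direct sum $X=M\oplus N$. This turns interleavings into isomorphisms.

Fix $\varepsilon\ge0$. Let $A=\operatorname{Hom}(X,X(\varepsilon))$, and let $t\in A$ be the structure map. It commutes with every morphism. For a subspace $U\subseteq X_p$, write $AU$ for the span of all $f(u)$ with $f\in A$ and $u\in U$.

Let $I_p$ be the largest subspace $U\subseteq X_p$ with $AU\subseteq tU$. It exists because this condition is preserved by sums. Define
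$$K_p^0=I_p\cap\ker t^2,\qquad K_p^{i+1}=\{y\in I_p:ty\in AK_p^i\},\qquad K_p=\bigcup_iK^i_p .$$
The chain $K_p^i$ increases because $t\in A$.

Structure maps commute with $A$, so $K\subseteq I$ are submodules of $X$. The projection $e$ onto $M$ commutes with $t$ and satisfies $Ae\subseteq A$ and $eA\subseteq A$. The first inclusion shows that $I_p+eI_p$ satisfies the condition defining $I_p$, so $eI\subseteq I$. The second then gives $eK\subseteq K$. Thus $e$ splits the quotient:
$$I/K=M^\circ\oplus N^\circ .$$

**Lemma 5.** If $M$ and $N$ are $\varepsilon$-interleaved, then $M^\circ\cong N^\circ$. If $M^\circ\cong N^\circ$, then $M$ and $N$ are $(2r+1)\varepsilon$-interleaved.

*Proof.* An interleaving gives $f\in A$ that exchanges $M$ and $N$ and satisfies $f^2=t^2$. For $y\in I_p$, choose $y'\in I_p$ with $ty'=fy$. If $y\in K_p$, then every such $y'$ lies in $K_p$. So $[y]\mapsto[y']$ is a well-defined endomorphism of the module $I/K$, and it exchanges $M^\circ$ and $N^\circ$.

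Applying it twice gives $y''$ with $t^2y''=f^2y=t^2y$, so $y''-y\in K_p^0$. The endomorphism is therefore an involution. This proves the first claim.

For the second claim, we first show that $t^rX\subseteq I$. Let $x\in X_p$ with $t^rx\ne0$. The spaces
$$U_j=t^{r-j}A^j(kx),\qquad0\le j\le r,$$
form an increasing chain of nonzero subspaces of a space of dimension at most $r$. So $U_j=U_{j+1}$ for some $j<r$. Then $AU_j=tU_{j+1}=tU_j$, and hence $t^rx\in U_j\subseteq I$.

Next, $t^{r+1}K=0$. Indeed, induction gives $t^{i+2}K_p^i=0$. If $K_p^0=0$, then $K_p=0$. Otherwise the chain stabilizes by $i=r-1$.

We therefore have maps
$$M\to M^\circ,\quad x\mapsto[t^rx],\qquad\text{and}\qquad M^\circ\to M,\quad [y]\mapsto t^{r+1}y,$$
of degrees $r\varepsilon$ and $(r+1)\varepsilon$. Both composites are $t^{2r+1}$. The same holds for $N$. Composing these maps through an isomorphism $M^\circ\cong N^\circ$ gives a $(2r+1)\varepsilon$-interleaving. ∎

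**Testing $M^\circ\cong N^\circ$.** A basis of $A$ is found from the presentations by linear algebra. The space $I_p$ is obtained from $X_p$ by at most $r$ iterations of
$$U\mapsto\{y\in U:Ay\subseteq tU\},$$
and $K_p$ takes at most $r$ further steps.

These spaces depend only on which grades lie below $p$, $p+\varepsilon\mathbf 1$ and $p+2\varepsilon\mathbf 1$. So $M^\circ$ and $N^\circ$ are determined by their restrictions to a grid with at most $(3n)^d$ points. These restrictions are modules over the incidence algebra of the grid.

Isomorphism of finite-dimensional modules over an algebra over a finite field, given by matrices for its generators, is decidable in deterministic polynomial time [CIK, BL]. So the test runs in polynomial time.

**Choosing $\varepsilon$.** As in [L], an $\varepsilon$-interleaving is a solution of a fixed system of matrix equations. The unknown matrices give the images of the generators. They also express the images of the relations, and the errors of the two composites, as combinations of relations.

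The parameter $\varepsilon$ only determines which entries may be nonzero, through inequalities $u\le v+\varepsilon\mathbf 1$ and $u\le v+2\varepsilon\mathbf 1$ between grades. So a finite $d_I$ is attained, and it equals one of the $O(dn^2)$ numbers $|u_i-v_i|$ or $|u_i-v_i|/2$.

Return the least of these numbers for which $M^\circ\cong N^\circ$, or $\infty$ if there is none. Lemma 5 gives the guarantee. ∎

## 6. Proof of Theorem C

We describe a free module by a vector space with a basis graded in $\mathbb Z^d$. A map of degree $\varepsilon$ is then a linear map that sends each basis vector of grade $u$ into the span of those of grade at most $u+\varepsilon\mathbf 1$. Two free modules of rank one are $\delta$-interleaved exactly when their grades satisfy $\|u-v\|_\infty\le\delta$. Neither is interleaved with $0$.

Put $q=\lceil5L\ln L\rceil$, so that $d=2q$.

**Step 1: a one-parameter factorization.** Take bases $e_0,\dots,e_{L-1}$ and $f_0,\dots,f_{L-2}$, where $e_i$ and $f_i$ have grade $i$. Define
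$$a(e_i)=f_i\ \ (i\le L-2),\qquad a(e_{L-1})=-\sum_{i=0}^{L-2}f_i,\qquad b(f_i)=e_i-e_{i+1}.$$
Both maps have degree at most $1$, and
$$ba(e_i)=e_i-e_{(i+1)\bmod L}\qquad\text{for every }i.$$

**Step 2: a slice of a tensor power.** For $x\in\{0,\dots,L-1\}^q$ we get
$$b^{\otimes q}a^{\otimes q}(e_x)=\sum_{Q\subseteq\{1,\dots,q\}}(-1)^{|Q|}\,e_{(x+\mathbf 1_Q)\bmod L}.\tag{$*$}$$
Let $S$ be a largest set of such vectors $x$ with a common coordinate sum. Then $|S|\ge L^q/(qL)$.

Let $H$ be the set of pairs $(x,y)\in S^2$ such that $y=(x+\mathbf 1_Q)\bmod L$ for some nonempty $Q$. This $Q$ is unique, and we put $\sigma_{xy}=(-1)^{|Q|}$. Each such pair has $y\le x+\mathbf 1$. Since $x$ and $y$ have equal sums, some coordinate wraps around:
$$x_i=L-1\ \text{ and }\ y_i=0\quad\text{for some }i.\tag{$**$}$$

Define two free $2q$-parameter modules:

- $F$ has generators $e_x$ of grade $(x,x)$, for $x\in S$.
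- $G$ has generators $f_v$ of grade $(v,v)$, for $v\in\{0,\dots,L-2\}^q$, and generators $h_{xy}$ of grade $(x,y)$, for $(x,y)\in H$.

Let $\operatorname{pr}_S$ be the coordinate projection onto $S$. Define $\alpha:F\to G$ and $\beta:G\to F$ by
$$\alpha(e_x)=a^{\otimes q}e_x-\sum_{y:(x,y)\in H}\sigma_{xy}h_{xy},\qquad\beta(f_v)=\operatorname{pr}_Sb^{\otimes q}f_v,\qquad\beta(h_{xy})=e_y .$$
Both have degree at most $1$. By $(*)$, $\beta\alpha=1$ as a linear map.

**Step 3: a finite Eilenberg swindle.** The maps $\eta=\alpha\beta$ and $\pi=1-\eta$ are complementary idempotents of degree at most $2$, with $\pi\alpha=0$ and $\beta\pi=0$. Let $F_j$ and $G_j$ be copies of $F$ and $G$ with $j\mathbf 1$ added to all grades. Put
$$M=F_0\oplus G_1\oplus\dots\oplus G_L,\qquad N=G_0\oplus\dots\oplus G_{L-1}\oplus F_L .$$
Define
$$\Phi(\xi,g_1,\dots,g_L)=(\alpha\xi+\pi g_1,\ \eta g_1+\pi g_2,\ \dots,\ \eta g_{L-1}+\pi g_L,\ \beta g_L),$$
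$$\Psi(g_0,\dots,g_{L-1},\xi)=(\beta g_0,\ \pi g_0+\eta g_1,\ \dots,\ \pi g_{L-2}+\eta g_{L-1},\ \pi g_{L-1}+\alpha\xi).$$
The identities above show that $\Phi$ and $\Psi$ are inverse linear maps. Each block has degree at most $2$ before shifting and changes the subscript by at most $1$. So both maps have degree at most $3$, and $d_I(M,N)\le3$.

**Step 4: there is no short matching.** Suppose there is a $\delta$-matching with $\delta<(L-1)/2$. Each of the $|S|$ generators of $F_0$ is then matched to a generator of $N$ within distance $\delta$.

- It cannot be matched into $F_L$, because the averages of the coordinates differ by $L$.
- It cannot be matched to a copy of some $h_{xy}$. By $(**)$, coordinates $i$ and $q+i$ of that copy differ by $L-1$, whereas they are equal for every generator of $F_0$.

So all of them are matched to copies of the $f_v$. There are only $L(L-1)^q$ such copies, and
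$$\frac{L(L-1)^q}{|S|}\le qL^2e^{-q/L}\le\frac q{L^3}<1\qquad(L\ge3).$$
This contradiction proves $d_B(M,N)\ge(L-1)/2$. The common rank is at most $(L+1)(L^q+L^{2q})=\exp(O(L\log^2L))$.

**Step 5: two parameters.** All grades lie in $[0,2L]^d$. Regard the underlying vector spaces of $M$ and $N$ as filtered spaces with $J=d$ and $P=2L$. The $j$-th filtration at time $t$ is spanned by the generators whose $j$-th coordinate is at most $t$.

The construction $\mathcal R$ preserves direct sums. It sends the line spanned by each generator to the indicator module of a finitely generated upset. By Lemma 1(a), the two resulting modules are $3$-interleaved. By the same lemma, for $\delta\le P$, two of their summands are $\delta$-interleaved exactly when the original grades are within distance $\delta$. Step 4 therefore applies unchanged. ∎

**The matrix form of the conjecture.** Conjecture 6.10 of [B2] concerns the bipartite digraph of permitted nonzero entries of a matrix and its inverse. It asserts that, for an absolute constant $c$, there is a perfect matching whose pairs are joined in both directions by paths of length at most $c$.

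Take the nonzero entries of $\Phi$ and $\Psi$. A path of length at most $c$ raises each coordinate of the grade by at most $3c$. Step 4 then forces $c\ge(L-1)/6$ for every $L$, so this form of the conjecture is false as well.
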